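# A short proof of the stability of compressible vortex layers, with a corrected smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Yuan–Zhao stability theorem for large vortex layers of the compressible Navier–Stokes equations. It uses one damping inequality and one estimate for horizontal averages. We obtain all the conclusions of that theorem, and the Mach number need not be small. One hypothesis differs from the printed statement: our smallness threshold also depends on the $L^2$ norm of the planar tangential perturbation. We show that Kelvin–Helmholtz instability contradicts the a priori estimate that was used to omit this dependence.

## 1. Results

### Setting

Let $\Omega=\mathbb T^2\times\mathbb R$, with $\mathbb T=\mathbb R/\mathbb Z$ and $y=x_3$. Consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\nabla p(\rho)=\mathcal Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,
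\end{aligned}\tag{1}
$$
where $p(\rho)=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $\mu+\lambda\ge0$. For any $\bar\rho,t_0>0$ and $\bar u=(\bar u_1,\bar u_2,0)$, the *vortex layer*
$$
\rho=\bar\rho,\qquad u^{vs}(y,t)=\bar u\,\operatorname{erf}\Big(y\sqrt{\tfrac{\bar\rho}{4\mu(t+t_0)}}\Big)
$$
solves (1). We call $\gamma,\mu,\lambda,\bar\rho,|\bar u|,t_0$ the *fixed parameters*.

Write $\rho=\bar\rho+\varepsilon b$ and $u=u^{vs}+v$, with initial values $(b_0,v_0)$. Let $\|\cdot\|$ be the $L^2$ norm, and put
$$
f^\flat=\int_{\mathbb T^2}f\,dx_1dx_2,\qquad f^\sharp=f-f^\flat,\qquad \|f\|_{H^s_{3/2}}=\|f\|_{H^s}+\|(1+y^2)^{3/4}f^\flat\|.
$$
The data are measured by
$$
M_0=\|(b_0,v_0)\|_{H^3_{3/2}},\qquad \chi=\|(b_0,v_{03})^\flat\|_{H^1_{3/2}}+\|(b_0,v_0)^\sharp\|_{H^1}.
$$
The planar tangential part $V_0=(v_{01}^\flat,v_{02}^\flat,0)$ does not enter $\chi$ and may be large. The goal is a unique global strong solution satisfying
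$$
\begin{gathered}
\sup_{t\ge0}\|(b,v)\|_{H^3}^2+\int_0^\infty\big(\|\nabla b\|_{H^2}^2+\|\nabla v\|_{H^3}^2\big)dt\le C_*,\\
\|(b,v)(t)\|_{\infty}\le C_*(1+t)^{-1/2},
\end{gathered}\tag{2}
$$
with $C_*$ independent of $\varepsilon$ and $t$.

### Previous work

Huang, Xin, Xu and Yuan [HXXY] proved stability, with this decay rate, for fixed Mach number, large $t_0$ and small perturbations. The strongest statement is that of Yuan and Zhao [YZ, Theorem 1.1]. It asserts (2) for every layer whenever
$$
0<\varepsilon\le\varepsilon_0,\qquad \chi\le\chi_0,\qquad(\varepsilon+\chi)M_0^{k_0}\le1,\tag{3}
$$
where $k_0$ is absolute and $\varepsilon_0,\chi_0$ depend only on the fixed parameters.

Their proof uses an auxiliary layer, a diffusion-wave ansatz and a Green function estimate. It then combines five groups of time-weighted energy estimates, for antiderivatives, nonzero modes and higher derivatives. Later work on related planar waves in $\Omega$ [DHLX, JLM] also uses antiderivatives and separate mode estimates. We know of no simpler proof.

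### What is new

**Theorem 1.** *Let $\varepsilon_0=\sqrt{p'(\bar\rho)}$. There are $c,C>0$, depending only on the fixed parameters, and an absolute constant $k_0$, with the following property. Let $(b_0,v_0)\in H^3_{3/2}$, and suppose that either*

*(a) $0<\varepsilon\le\varepsilon_0$ and $\chi\le c\exp(-CM_0^2)$, or*

*(b) condition (3) holds with $\chi_0=c\exp(-C\|V_0\|^2)$.*

*Then (1) has a unique global strong solution, and (2) holds with $C_*$ depending only on $M_0$ and the fixed parameters.*

Since $\bar u$ is arbitrary, part (a) includes supersonic layers. The spatial weights are used only to bound the $L^1$ norm of the zero modes.

**Where this falls short of the printed statement.** Part (b) is the statement of [YZ], except that $\chi_0$ also depends on $\|V_0\|$. We neither prove nor disprove the version without this dependence.

The argument of [YZ] does not prove that version either. In its Section 4.2, Gronwall's lemma is applied to $\mathcal E'\lesssim(1+t)^{-5/4}\mathcal E+\cdots$, where the implied constant is polynomial in $M_0$. The resulting constant is treated as polynomial, but it is the exponential of a polynomial. The argument therefore supports only an exponentially small threshold, as in (a). The next result shows that better bookkeeping cannot repair it.

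**Theorem 2.** *Let $\bar u=0$ and $k\ge1$. There are $c_k>0$ and a family of smooth data $(0,v_0)$, with $M_0\to\infty$ and $\chi M_0^k\to0$, each having the following property. If the solutions exist on $[0,1]$ and $(b,v)$ is bounded there in $H^3$ uniformly as $\varepsilon\to0$, then*
$$
\sup_{0\le t\le1}\|v^\sharp(t)\|\ge c_kM_0\qquad\text{for all small }\varepsilon .
$$

By contrast, the bootstrap based on [YZ, Proposition 3.2] would keep $\|v^\sharp\|$ small on $[0,1]$ for these data. A proof of the printed statement would have to establish regularity for flows that move far from every planar flow, at arbitrarily large Reynolds number.

### Method and credit

The heat evolution of $u^{vs}(0)+V_0$ is an exact solution of (1), and we perturb around it. A damping inequality reduces the problem to frequencies $|\xi|\le1$, which on $\Omega$ are automatically planar. The averaged equations are triangular: the acoustic part does not involve the shear, and the tangential part becomes a heat equation in conservation form.

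Sections 2–5 prove (a), and Section 6 adds one short-time estimate to obtain (b). Section 7 proves Theorem 2, which is not used for Theorem 1.

Several ingredients come from earlier work:

- The cross term in Lemma 3 goes back to [MN]. Combining an energy inequality with low-frequency decay follows [K, DUYZ].
- The variable $n$ in Section 4 is a linearized form of the effective velocity of Kanel' and Bresch–Desjardins.
- The variable $r$ in Section 4 is essentially the derivative of the effective antiderivative of [HXXY].
- The parabolic nature of the large tangential mode was observed in [YZ].
- Bounded, rather than square-integrable, primitives are also used in [LL] for one-dimensional contact waves.
- Theorem 2 uses Grenier's method [G].

## 2. Reduction

Constants $c,C$ depend only on the fixed parameters. We write $C_M$ for constants of the form $C(1+M_0)^j$ with $j$ absolute, and $\langle t\rangle=1+t$.

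Divide $\rho,\mu,\lambda$ by $\bar\rho$, and divide $\varepsilon$ by $\varepsilon_0$. This multiplies $b$ by a fixed constant and reduces the problem to
$$
\bar\rho=1,\qquad p(\rho)=\rho^\gamma/\gamma,\qquad0<\varepsilon\le1 .
$$

Like [YZ], we use the standard local theory (see [MN]). For fixed $\varepsilon$, data in $H^3$ with $\inf\rho_0>0$ give a unique local solution with $(b,v)\in C_tH^3$ and $v\in L^2_tH^4$. It continues as long as $\|(b,v)\|_{H^3}+\|1/\rho\|_\infty$ stays bounded. The energy identities below are justified in this class by Friedrichs mollification.

We also use Sobolev embedding and the inequalities
$$
\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2},\qquad \|\nabla f\|_{L^4}^2\le C\|f\|_\infty\|\nabla^2f\|\tag{4}
$$
on $\Omega$, as well as $\|f\|_\infty^2\le\|f\|\|f'\|$ on $\mathbb R$.

**The shear flow.** Put $V=e^{\mu t\partial_y^2}V_0$ and $U=u^{vs}+V$, so that $U_t=\mu U_{yy}$ and $U_3=0$. Since $\|V_0\|_{H^3}+\|V_0\|_{L^1}\le CM_0$, the heat kernel gives
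$$
\|V\|_\infty+\|U_y\|_\infty\le C_M\langle t\rangle^{-1/2},\qquad \|U_y\|\le C_M\langle t\rangle^{-1/4},\qquad\|U_{yy}\|\le C_M\langle t\rangle^{-3/4}.\tag{5}
$$
Let $\omega=\|U_y\|_{H^3}$ and $\omega_1=\|U_{yy}\|_{H^2}\le\omega$. For $t\ge1$ we also have $\omega\le C_M$ and $\omega_1\le C_Mt^{-3/4}$. From $\|u^{vs}_y\|_{H^3}^2\le C\langle t\rangle^{-1/2}$ and $\frac d{dt}\|V\|_{H^3}^2=-2\mu\|V_y\|_{H^3}^2$ we get
$$
\int_\tau^t\omega^2\le C\sqrt{t-\tau}+C\|V(\tau)\|_{H^3}^2,\qquad \|V(\tau)\|_{H^3}\le M_0.\tag{6}
$$

**The perturbation.** Put $w=u-U$, $W=(b,w)$ and $D_t=\partial_t+u\cdot\nabla$. Then (1) becomes
$$
\begin{aligned}
D_tb+\varepsilon^{-1}\operatorname{div}w&=f:=-b\operatorname{div}w,\\
D_tw+\varepsilon^{-1}\nabla b-\mathcal Lw&=g:=-w_3U_y+h_1(b)\nabla b+h_2(b)(\mathcal Lw+\mu U_{yy}),
\end{aligned}\tag{7}
$$
where $h_1=\varepsilon^{-1}(1-\rho^{\gamma-2})$ and $h_2=\rho^{-1}-1$. Both functions vanish at $b=0$ and are bounded in $C^2([-\frac12,\frac12])$ uniformly in $\varepsilon$.

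The initial value $W_0=(b_0,v_0-V_0)$ satisfies $\|W_0\|_{H^3}\le CM_0$ and $\|W_0\|_{H^1}+\|W_0^\flat\|_{L^1}\le C\chi$. By interpolation and $\chi\le CM_0$,
$$
\delta:=\|W_0\|_{H^2}+\|W_0^\flat\|_{L^1}\le C(\chi M_0)^{1/2}.\tag{8}
$$

For a solution on $[0,T]$ and $s=2,3$, define
$$
X_s=\|\nabla W\|_{H^{s-1}},\qquad Y_s=X_s+\|\nabla^{s+1}w\|,
$$
$$
\eta=\sup_{t\le T}\|W\|_{W^{1,\infty}},\qquad N=\sup_{t\le T}\big(\langle t\rangle^{1/4}\|W\|+\langle t\rangle^{3/4}X_2\big).
$$
Let $P$ be the Fourier projection on $\Omega$ onto $|\xi|\le1$. Horizontal frequencies lie in $2\pi\mathbb Z^2$, so $P\phi=P\phi^\flat$ depends only on $y$. Also $\|(1-P)\phi\|\le\|\nabla\phi\|$. Hence
$$
\|W\|_\infty\le\|PW\|^{1/2}\|\partial_yPW\|^{1/2}+CX_2\le CN\langle t\rangle^{-1/2}.\tag{9}
$$

## 3. The damping inequality

**Lemma 3.** *Suppose that $D_t\beta+\varepsilon^{-1}\operatorname{div}z=\tilde f$ and $D_tz+\varepsilon^{-1}\nabla\beta-\mathcal Lz=\tilde g$. For a small fixed $c_1>0$, the quantity*
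$$
e(\beta,z)=\|(\beta,z)\|_{H^1}^2+c_1\varepsilon\int z\cdot\nabla\beta
$$
*is comparable to $\|(\beta,z)\|_{H^1}^2$, and*
$$
e'+c\big(\|\nabla\beta\|^2+\|\nabla z\|_{H^1}^2\big)\le C\mathcal R,
$$
*where $\mathcal R=\|\nabla u\|_\infty\, e+(\|\tilde f\|_{H^1}+\|\tilde g\|)(\|\beta\|_{H^1}+\|z\|_{H^2})$.*

*Proof.* We have $\frac d{dt}\int\phi=\int(D_t\phi+\phi\operatorname{div}u)$ and $[\partial_i,D_t]=\partial_iu\cdot\nabla$. Thus transport contributes only $O(\|\nabla u\|_\infty e)$.

In the $H^1$ energy identity the terms with $\varepsilon^{-1}$ cancel. Moving the derivative from $\tilde g$ to $z$ gives
$$
\frac d{dt}\|(\beta,z)\|_{H^1}^2+2\mu\|\nabla z\|_{H^1}^2\le C\mathcal R .
$$
For the cross term,
$$
\begin{aligned}
\varepsilon\frac d{dt}\int z\cdot\nabla\beta&\le-\|\nabla\beta\|^2+\varepsilon\int\mathcal Lz\cdot\nabla\beta+\|\operatorname{div}z\|^2+C\mathcal R\\
&\le-\tfrac12\|\nabla\beta\|^2+C\|\nabla z\|_{H^1}^2+C\mathcal R .
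\end{aligned}
$$
Add $c_1$ times the second inequality to the first. ∎

**Proposition 4.** *There is $\eta_0\in(0,\frac12]$, depending only on the fixed parameters, with the following property. Suppose that $\eta\le\eta_0$ and $\|\partial_y^jPW\|\le\Lambda\langle t\rangle^{-1/4-j/2}$ on $[0,T]$ for $j=0,1$. Then, for $s=2,3$ and with $K=Ce^{CM_0^2}$,*
$$
\sup_{t\le T}\langle t\rangle^{3/4}X_s+\|Y_s\|_{L^2(0,T)}\le K\big(\|W_0\|_{H^s}+\Lambda\big).
$$

*Proof.* Apply Lemma 3 to $\partial^\alpha W$ for $1\le|\alpha|\le s-1$. The sources are
$$
f_\alpha=\partial^\alpha f-[\partial^\alpha,u\cdot\nabla]b,\qquad g_\alpha=\partial^\alpha g-[\partial^\alpha,u\cdot\nabla]w .
$$
By Leibniz' rule, $|f_\alpha|+|\nabla f_\alpha|+|g_\alpha|$ is at most a constant times
$$
(\eta+\omega)\sum_{j=1}^s|\nabla^jW|+\eta|\nabla^{s+1}w|+(s-2)|\nabla^2W|^2+|W|\sum_{j=2}^4|\partial_y^jU|.\tag{10}
$$
Indeed, there are two kinds of terms.

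- A term without $U$ has total order at most $s+1\le4$, and only $w$ can carry $s+1$ derivatives. Either all factors but the highest have order at most one, and are bounded by $\eta$, or $s=3$ and there are two factors of order two.
- In a term with $U$, if $W$ is differentiated then $U$ carries one to three derivatives, which are bounded by $C\omega$. If $W$ is not differentiated, then $U$ carries two to four derivatives.

By (4), $\|\nabla^2W\|_{L^4}^2\le C\eta X_3$. Also $\|W\|_\infty\le C(\|PW\|+X_2)$. Therefore
$$
\|f_\alpha\|_{H^1}+\|g_\alpha\|\le C\big(\eta Y_s+\omega X_s+\omega_1\|PW\|\big).
$$

Let $E_s=\sum_\alpha e(\partial^\alpha W)$, which is comparable to $X_s^2$. The summed dissipation controls every term of $Y_s^2$ except $\|\nabla W\|^2$, and
$$
\|\nabla W\|^2\le\|\partial_yPW\|^2+\|\nabla^2W\|^2 .
$$
Use $\|\nabla u\|_\infty\le C(\eta+\omega)$, take $\eta_0$ small, and apply Young's inequality. This gives
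$$
E_s'+c(E_s+Y_s^2)\le C\omega^2E_s+C\Lambda^2\big(\langle t\rangle^{-3/2}+\omega_1^2\big).\tag{11}
$$
By (6), the Gronwall factor satisfies
$$
\exp\int_\tau^t(C\omega^2-c)\le C\exp\big(C\|V(\tau)\|_{H^3}^2\big)\,e^{-c(t-\tau)/2}.\tag{12}
$$
We have $\int_0^1\omega_1^2\le C_M$, and $\omega_1^2\le C_Mt^{-3/2}$ for $t\ge1$. Hence
$$
E_s(t)\le Ce^{CM_0^2}\big(E_s(0)+\Lambda^2\big)\langle t\rangle^{-3/2}.
$$
To bound $Y_s$, integrate (11) and use $\int_0^\infty\omega^2\langle t\rangle^{-3/2}dt\le C_M$. ∎

## 4. The low frequencies

In this section hats denote Fourier transforms in $y$, and $\xi_*=\min(1,|\xi|)$.

**Lemma 5.** *Let $Z(\xi,t)\ge0$ satisfy $\partial_tZ+c\xi_*^2Z\le C|\xi\hat F|$. Suppose that $\|Z(0)\|+\|Z(0)\|_{L^\infty(-1,1)}\le CB$ and*
$$
\|F\|_{L^1}\le CB\langle t\rangle^{-1/2},\qquad\|F_y\|\le CB\langle t\rangle^{-5/4}.\tag{13}
$$
*Then $\|\xi_*^jZ(t)\|\le CB\langle t\rangle^{-1/4-j/2}$ for $j=0,1$.*

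*Proof.* Use Duhamel's formula and the bounds
$$
\|\xi^ie^{-c\xi^2t}\|_{L^2(-1,1)}\le C\langle t\rangle^{-1/4-i/2}\quad(i=0,1,2),\qquad \xi_*^je^{-c\xi_*^2t}\le Ct^{-j/2}.
$$
For $|\xi|\ge1$ the propagator is $e^{-ct}$, so the initial term obeys the claimed bound. In the time integral, use $\|F\|_{L^1}$ where $\tau\le t/2$ and $|\xi|\le1$, and use $\|F_y\|$ elsewhere. The integral is then at most
$$
CB\int_0^{t/2}\big(\langle t\rangle^{-3/4-j/2}\langle\tau\rangle^{-1/2}+e^{-ct/2}\big)d\tau+CB\langle t\rangle^{-5/4}\int_{t/2}^t(t-\tau)^{-j/2}d\tau ,
$$
which is bounded by $CB\langle t\rangle^{-1/4-j/2}$. ∎

**Proposition 6.** *If $\eta\le\frac12$, then $\|\partial_y^jPW\|\le C_M(\delta+N^2)\langle t\rangle^{-1/4-j/2}$ on $[0,T]$ for $j=0,1$.*

*Proof.* Put $B=\delta+N^2$, $\nu=2\mu+\lambda$, $w_\perp=(w_1,w_2,0)$, and
$$
\beta=b^\flat,\qquad a=\varepsilon\beta,\qquad m=(\rho w_3)^\flat,\qquad q=(\rho w_\perp)^\flat .
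$$
Averaging (1) over $\mathbb T^2$ gives
$$
\beta_t+\varepsilon^{-1}m_y=0,\qquad m_t+\varepsilon^{-1}\beta_y=\nu m_{yy}+F_y,\tag{14}
$$
$$
q_t-\mu q_{yy}=-mU_y-\mu aU_{yy}+G_y,\tag{15}
$$
where
$$
\begin{aligned}
F&=-\big(\rho w_3^2+\varepsilon^{-2}[p(\rho)-p(1)-\varepsilon b]+\nu\varepsilon(bw_3)_y\big)^\flat,\\
G&=-\big(\rho w_3w_\perp+\mu\varepsilon(bw_\perp)_y\big)^\flat .
\end{aligned}
$$
These fluxes are quadratic, uniformly in $\varepsilon$:
$$
\|(F,G)\|_{L^1}\le C\|W\|_{H^1}^2,\qquad\|(F,G)_y\|\le C\big(\|W\|_\infty X_2+\|\nabla W\|_{L^4}^2\big).
$$
By (9) and $\|\nabla W\|_{L^4}\le CX_2$, both satisfy (13). Also $\|(\beta,m)(0)\|_{L^1}\le C(\delta+\|W_0\|^2)\le CB$.

*Step 1: the acoustic part.* With $n=m+\nu a_y$, system (14) also reads
$$
\beta_t+\varepsilon^{-1}n_y=\nu\beta_{yy},\qquad n_t+\varepsilon^{-1}\beta_y=F_y .
$$
Let $Z^2=2|\hat\beta|^2+|\hat m|^2+|\hat n|^2$. Adding the energy identities of the two forms gives
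$$
\tfrac12\partial_tZ^2+\nu\xi^2\big(|\hat\beta|^2+|\hat m|^2\big)\le2|\xi\hat F|Z .
$$
Since $Z^2\le C(1+\xi^2)(|\hat\beta|^2+|\hat m|^2)$, Lemma 5 applies. Moreover $|\xi\hat a|\le C\xi_*Z$, where for $|\xi|\ge1$ we use $\nu a_y=n-m$. Hence
$$
\|(\beta,m)\|\le CB\langle t\rangle^{-1/4},\qquad\|\partial_yP(\beta,m)\|+\|a_y\|\le CB\langle t\rangle^{-3/4}.\tag{16}
$$

*Step 2: the displacement of the layer is bounded.* Define
$$
\Psi(y,t)=\int_{-\infty}^ya(y',0)\,dy'-\int_0^tm(y,\tau)\,d\tau .
$$
Then $\Psi_y=a$, $\Psi_t=-m$ and $\Psi(-\infty,t)=0$. We claim that
$$
\|\Psi(t)\|_\infty\le CB.\tag{17}
$$
It suffices to show that $|\int_I\beta(t)\,dy|\le CB$ for every bounded interval $I$.

Fix $t$, and let $\phi$ be the indicator $1_I$ mollified at scale $\ell=\langle t\rangle^{1/2}$. Uniformly in $I$,
$$
0\le\phi\le1,\qquad\|\phi-1_I\|\le C\ell^{1/2},\qquad\|\phi'\|_\infty\le C\ell^{-1},\qquad\|\phi''\|\le C\ell^{-3/2}.
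$$
By (14), $(\partial_\tau\pm\varepsilon^{-1}\partial_y)(\beta\pm m)=\pm(\nu m_{yy}+F_y)$. Test this against $\phi(y\pm(t-\tau)/\varepsilon)$, and use (13) and (16):
$$
\Big|\int(\beta\pm m)(t)\,\phi\,dy\Big|\le CB+CB\int_0^t\big(\ell^{-3/2}\langle\tau\rangle^{-1/4}+\ell^{-1}\langle\tau\rangle^{-1/2}\big)d\tau\le CB .
$$
Adding the two signs bounds $\int\beta\phi$. Replacing $\phi$ by $1_I$ costs at most $C\ell^{1/2}\|\beta\|\le CB$. This proves (17).

*Step 3: the tangential part.* Since $U_y$ solves the heat equation,
$$
(\partial_t-\mu\partial_y^2)(\Psi U_y)=-mU_y-\mu a_yU_y-2\mu aU_{yy}.
$$
Subtracting this from (15), we find that $r=q-\Psi U_y$ satisfies
$$
r_t-\mu r_{yy}=\partial_y(G+\mu aU_y).
$$
By (5) and (16), the flux $aU_y$ satisfies (13) with $C_MB$ in place of $B$.

At $t=0$ we have $\|r\|\le C_MB$. Since $w_\perp^\flat(0)=0$, we also have, at $t=0$,
$$
r=\big[\varepsilon(bw_\perp)^\flat-\Psi u^{vs}_y+aV_0\big]-(\Psi V_0)_y .
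$$
The bracket and $\Psi V_0$ both have $L^1$ norm at most $C_MB$. Thus $|\hat r(\xi,0)|\le C_MB$ for $|\xi|\le1$.

Apply Lemma 5 to $Z=|\hat r|$, and estimate $\Psi U_y$ by (5), (16) and (17). This gives
$$
\|\partial_y^jPq\|\le\|\partial_y^jPr\|+\|\partial_y^j(\Psi U_y)\|\le C_MB\langle t\rangle^{-1/4-j/2},\qquad j=0,1 .
$$
Finally, $w^\flat=q+me_3-\varepsilon(bw)^\flat$, and $\|\partial_y^jP(bw)\|\le\|bw\|\le CN^2\langle t\rangle^{-3/4}$ by (9). Together with (16), this proves the proposition. ∎

## 5. Proof of Theorem 1(a)

Combine Propositions 4 and 6, using $\|W\|\le\|PW\|+X_2$. Enlarge $K$ by a factor $C_M$, so that in particular $K\ge1+M_0$. Whenever $\eta\le\eta_0$ and $N\le1$, we obtain
$$
N\le K(\delta+N^2),\qquad\sup_{t\le T}\|W\|_{H^3}+\|Y_3\|_{L^2(0,T)}\le K.\tag{18}
$$

Suppose that $\eta\le\eta_0$ and $N\le1/(2K)$. Then (18) gives $N\le2K\delta$, and (4) gives
$$
\eta^2\le C\sup_{t\le T}\|W\|_{H^2}\|W\|_{H^3}\le CK^2\delta .
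$$
If $K^2\delta$ is small enough, both assumed bounds hold at $T=0$, and both improve by a factor of two as long as they hold. By (8), it suffices that
$$
\chi M_0K^4\le c.\tag{19}
$$
This follows from hypothesis (a).

By continuity and the continuation criterion, the solution is global and (18) holds for every $T$. Since $v=w+V$, the estimates (2) follow from (18), (9), (5) and the energy identity for $V$. ∎

## 6. Proof of Theorem 1(b)

Condition (3) implies $\varepsilon M_0\le C$. We claim that Proposition 4 then holds with
$$
K=C_M\exp(C\|V_0\|^2).\tag{20}
$$
The only non-polynomial constant in its proof comes from (12), and $\|V(\tau)\|_{H^3}\le C\|V_0\|$ for $\tau\ge1$. We may therefore start Gronwall's lemma at time $1$, once we know that $\|W(t)\|_{H^s}\le K\|W_0\|_{H^s}$ for $t\le\min(1,T)$.

For this we show, after decreasing $\eta_0$ if necessary, that
$$
\frac d{dt}\|W\|_{H^k}^2\le C(1+\|U_y\|_\infty)\|W\|_{H^k}^2+C\omega^2\|W\|_{H^{k-1}}^2,\qquad0\le k\le3,\tag{21}
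$$
with the last term absent for $k=0$.

For $k=0$, pair (7) with $W$ and integrate the term $h_2\,\mathcal Lw\cdot w$ by parts. Then use $|h_2U_{yy}|\le C\varepsilon(1+M_0)|b|\le C|b|$, and absorb $C\eta\|\nabla w\|^2$ by the viscosity.

For $1\le k\le3$ and $|\alpha|\le k$, the count of derivatives used for (10) gives
$$
\begin{aligned}
\|f\|_{H^k}+\|g\|_{H^{k-1}}&\le C\eta\big(\|b\|_{H^k}+\|w\|_{H^{k+1}}\big)+C\omega\|W\|_{H^{k-1}},\\
\|[\partial^\alpha,u\cdot\nabla]W\|&\le C(\eta+\|U_y\|_\infty)\|W\|_{H^k}+C\omega\|W\|_{H^{k-1}}.
\end{aligned}
$$
Here $\partial_y^4U$ occurs only for $k=3$, where $\|b\,\partial_y^4U\|\le C\omega\|b\|_{H^2}$. In the $H^k$ energy identity, $g$ contributes at most $C\|g\|_{H^{k-1}}\|w\|_{H^{k+1}}$. Young's inequality and the viscosity now give (21).

Since $\|V_y\|_\infty\le Ct^{-3/4}\|V_0\|$, we have $\int_0^1\|U_y\|_\infty dt\le C(1+\|V_0\|)$. Also $\int_0^1\omega^2dt\le C_M$. Induction on $k$ in (21) gives the required short-time bound, and hence (20).

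Section 5 now applies with this $K$. Condition (19) follows from
$$
\chi(1+M_0)^j\le c\exp(-C\|V_0\|^2)
$$
for some absolute $j\ge1$. Take $k_0=2j$. If $\chi\le\chi_0\le1$ and $\chi M_0^{k_0}\le1$, the left side is at most $2^j\chi_0^{1/2}$. So a threshold $\chi_0$ of the stated form suffices. ∎

## 7. Proof of Theorem 2

We keep the normalization of Section 2 and use two-dimensional fields on $\mathbb T\times\mathbb R\ni(x_1,y)$. We use the classical fact that the two-dimensional incompressible Navier–Stokes equations have global $H^\infty$ solutions for solenoidal $H^\infty$ data. In Steps 1–3, constants may depend on every choice made except the Reynolds number $R$.

*Step 1: an unstable profile.* Let $\kappa=2\pi$ and $\operatorname{Im}\zeta>0$. For a bounded, real, even function $S$ supported in $(-2,2)$, solve
$$
\phi'=(S-\zeta)^{-2}\Gamma,\qquad\Gamma'=\kappa^2(S-\zeta)^2\phi,\qquad(\phi,\Gamma)(0)=(1,0).
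$$
The even function $\phi$ decays exponentially exactly when the holomorphic function $d_S(\zeta)=\Gamma(2)+\kappa\zeta^2\phi(2)$ vanishes. For $S=1_{[-1,1]}$,
$$
d_S(\zeta)=\kappa e^\kappa\big[(1-\zeta)^2\sinh\kappa+\zeta^2\cosh\kappa\big],
$$
which has a zero in the upper half-plane.

Under mollification of $S$, the coefficients of the system converge boundedly and in $L^1(0,2)$, so $d_S$ converges locally uniformly. By Hurwitz's theorem, $d_S$ has a zero $\zeta$ in the upper half-plane for some $S\in C_c^\infty$. Fix this $S$. Then $\psi=(S-\zeta)\phi$ solves Rayleigh's equation
$$
(S-\zeta)(\psi''-\kappa^2\psi)=S''\psi .
$$

*Step 2: linear growth.* Let $\mathbb P$ be the Leray projection, and let $L\varphi=-\mathbb P(S\partial_1\varphi+\varphi_3S'e_1)$ act on solenoidal fields. This operator preserves each mode $e^{i\kappa x_1}$, $\kappa\in2\pi\mathbb Z$, and vanishes for $\kappa=0$. For $\kappa\neq0$ it acts on the vorticity as
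$$
-i\kappa S+i\kappa S''(\partial_y^2-\kappa^2)^{-1}.
$$
On each $H^s(\mathbb R)$ this is a compact perturbation of a bounded operator with imaginary spectrum. Its spectrum off the imaginary axis therefore consists of eigenvalues, and the eigenvalue equation shows that their eigenfunctions lie in $H^\infty$.

Let $\sigma_*$ be the supremum of the real parts of these eigenvalues over all $\kappa$. Step 1 provides the eigenvalue $-2\pi i\zeta$, so $\sigma_*>0$. The energy identity gives $\sigma_*\le\|S'\|_\infty$. By the spectral radius formula, on any fixed finite set of modes,
$$
\|e^{\tau L}\|_{H^s\to H^s}\le Ce^{\sigma'\tau}\qquad(\sigma'>\sigma_*,\ s\ge1).\tag{22}
$$

*Step 3: nonlinear growth.* Fix an integer $n>k+1$. Choose an eigenpair $(\sigma,\varphi)$ in a single nonzero mode such that $\theta:=\operatorname{Re}\sigma/n>\sigma_*/(n+1)$. Let $u^R(\tau)$ solve the incompressible equations with viscosity $1/R$ and initial value $Se_1+R^{-n}\operatorname{Re}\varphi$.

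Define $u_0=Se_1$ and, for $j\ge1$,
$$
\partial_\tau u_j=Lu_j+\Delta u_{j-1}-\mathbb P\sum_{0<i<j}u_i\cdot\nabla u_{j-i},\qquad u_j(0)=\delta_{jn}\operatorname{Re}\varphi .
$$
For $j\le n$ the solution is
$$
u_j=\frac{\tau^j}{j!}S^{(2j)}e_1+\delta_{jn}\operatorname{Re}(e^{\sigma\tau}\varphi).
$$
Each $u_j$ has finitely many modes, and $j\theta>\sigma_*$ for $j>n$. By (22) and induction, $\|u_j\|_{H^s}\le C_{j,s}e^{j\theta\tau}$ for all $j$ and $s$.

Put $\vartheta=e^{\theta\tau}/R$. Fix $J>n$ with $J\theta>\|S'\|_\infty+1$, and let $u^{app}=\sum_{j\le J}R^{-j}u_j$. While $\vartheta\le\vartheta_0$, a small constant, $u^{app}$ solves the equations with an $L^2$ error at most $C\vartheta^{J+1}$, and $\|\nabla u^{app}\|_\infty\le J\theta$. The energy inequality
$$
\frac d{d\tau}\|u^R-u^{app}\|\le J\theta\,\|u^R-u^{app}\|+C\vartheta^{J+1}
$$
then gives $\|u^R-u^{app}\|\le C\vartheta^{J+1}$. Hence
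$$
\|(u^R)^\sharp\|\ge c\vartheta^n-C\vartheta^{n+1}.
$$
If $\vartheta_0$ is small, the right side is a positive constant at time $\tau_R=\theta^{-1}\log(\vartheta_0R)$.

The field $\tilde u(t)=\mu R\,u^R(\mu Rt)$ solves the incompressible equations with viscosity $\mu$. Take $b_0=0$ and $v_0=\tilde u(0)$. For large $R$, the norm $M_0$ is comparable to $R$ and $\chi\le CR^{1-n}$, so $\chi M_0^k\to0$. Moreover, $\|\tilde u^\sharp(t)\|\ge cM_0$ at the time $t=\tau_R/(\mu R)<1$.

*Step 4: small Mach number.* Fix $R$. The pressure $\Pi=(-\Delta)^{-1}\partial_i\partial_j(\tilde u_i\tilde u_j)$ belongs to $C^1([0,1];H^\infty)$. Put $\beta=b-\varepsilon\Pi$ and $z=u-\tilde u$. Using (7) with $U=0$ and $w=u$, we get
$$
\begin{aligned}
D_t\beta+\varepsilon^{-1}\operatorname{div}z&=-b\operatorname{div}u-\varepsilon D_t\Pi,\\
D_tz+\varepsilon^{-1}\nabla\beta-\mathcal Lz&=-z\cdot\nabla\tilde u+h_1(b)\nabla b+h_2(b)\mathcal Lu .
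\end{aligned}
$$
By the assumed $H^3$ bound, $|h_1|\le C|b|$ and $|h_2|\le C\varepsilon$ for small $\varepsilon$. The right sides therefore have $L^2$ norm at most $C(\|(\beta,z)\|+\varepsilon)$, with $C$ independent of $\varepsilon$. Since $\|(\beta,z)(0)\|\le C\varepsilon$, the $L^2$ energy estimate gives $\sup_{t\le1}\|u-\tilde u\|\le C\varepsilon$. Together with Step 3, this proves the theorem. ∎

## References

[DHLX] R.-J. Duan, F. Huang, R. Li, L. Xu, *Asymptotic stability of planar entropy wave for 3-d Navier–Stokes equations in Eulerian coordinates*, arXiv:2511.15498.

[DUYZ] R. Duan, S. Ukai, T. Yang, H. Zhao, *Optimal convergence rates for the compressible Navier–Stokes equations with potential forces*, Math. Models Methods Appl. Sci. 17 (2007), 737–758.

[G] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000), 1067–1091.

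[HXXY] F. Huang, Z. Xin, L. Xu, Q. Yuan, *Nonlinear asymptotic stability of compressible vortex sheets with viscosity effects*, arXiv:2308.06180.

[JLM] Q. Ju, R. Li, F. Meng, *Low Mach number limit around the planar diffusion wave for 3D Navier–Stokes–Fourier equations*, arXiv:2609.27281.

[K] S. Kawashima, *Large-time behaviour of solutions to hyperbolic–parabolic systems of conservation laws and applications*, Proc. Roy. Soc. Edinburgh Sect. A 106 (1987), 169–194.

[LL] J. Li, Z. Liu, *Stability and optimal decay of viscous contact waves under large perturbations*, arXiv:2611.11528.

[MN] A. Matsumura, T. Nishida, *The initial value problem for the equations of motion of viscous and heat-conductive gases*, J. Math. Kyoto Univ. 20 (1980), 67–104.

[YZ] Q. Yuan, W. Zhao, *Global nonlinear stability of vortex sheets for the Navier–Stokes equations with large data*, arXiv preprint, July 2025.
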